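\documentclass[runningheads,envcountsame,oribibl]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage{ebproof}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\newcommand{\drule}[1]{\ensuremath{\mathsf{(#1)}}}
\ebproofset{center=false,right label template=\small\drule{\inserttext}}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Trop}{\mathbf{T}}
\newcommand{\IT}{\mathsf{I}_{\Trop}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\Terms}{\mathrm{\Lambda}}
\newcommand{\HN}{\mathcal{HN}}
\newcommand{\HHN}{\mathcal{HN}^{+}}
\newcommand{\Pole}{\mathcal{P}}
\newcommand{\lto}{\multimap}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\nil}{\varepsilon}
\newcommand{\st}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\stk}[1]{\lVert #1 \rVert}
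\newcommand{\ty}{\mathsf{ty}}
\newcommand{\uses}{\mathsf{use}}
\DeclareMathOperator{\fv}{fv}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pp}{pop}

\begin{document}

\title{A Short Path Through the Palm Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{On Reading Tropical Intersection Types off the Krivine Machine}
\institute{}
\maketitle

\begin{abstract}
Cerda and Dal Lago proved that a $\lambda$-term is hereditarily head
normalising exactly when it has a positive typing in their system $\IT$ of
tropical intersection types. We give a short, self-contained proof of this
theorem, in which \emph{tropical grades are shortest-path distances} between
states of a Krivine machine. For completeness, two equations assign a type to
every productive state, and an induction on the term produces the derivation.
No auxiliary type system, subject expansion or limit of derivations is needed.
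Soundness follows from step-indexed realisability over the same machine,
without subject reduction.
\end{abstract}

%============================================================================
\section{Introduction: Tropical Grades as Distances}
\label{sec:intro}

An intersection type for a function lists the ways in which its argument will
be used, and a tropical intersection type also says how soon. Both pieces of
information can be found by running the program. In this paper we turn this
remark into a definition, and obtain a direct proof that tropical intersection
types characterise the productive $\lambda$-terms.

\subsubsection{Typing Productive Terms.}

A $\lambda$-term is \emph{hereditarily head normalising}, or productive, when
$\bot$ does not occur in its B\"ohm tree. To capture these terms, Cerda and
Dal Lago \cite{CD26a} introduced the system $\IT$, in which each member of an
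intersection carries a delay taken from the semiring
$(\Nat\cup\{\infty\},\min,+)$. Types may be infinite, as long as positive
delays recur along every infinite branch. Their main theorem states that a
term is productive if and only if it has a \emph{positive} typing, that is, one
whose conclusion has no positive occurrence of the empty intersection.

The hard implication is completeness. The original proof moves to a
non-idempotent system whose grades are multisets of delays. There it types
deeper and deeper finite parts of the B\"ohm tree, and pulls the derivations
back to the term by subject expansion. To pass to the limit, it equips
derivations with a complete ultrametric based on optimal transport, and shows
that subject expansion is non-expansive. As positivity is not preserved by
limits, it finally lifts paths in the limit types to the approximations.

\subsubsection{From Limits to Shortest Paths.}

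We write down the final types at once. Run the term on a Krivine machine that
explores the B\"ohm tree, charging $1$ for entering an argument of a head
variable and $0$ for every other transition. When an abstraction consumes an
argument $N$, give it the following domain: the types of all subsequent states
that evaluate $N$, each graded by its distance in the transition graph.

The requirements of $\IT$ then become elementary facts about this graph. Types
are guarded because infinite paths have infinite weight. They have finitely
many members of each grade by K\"onig's lemma. The grades in the application
rule fit together by the triangle inequality. Since $\min$ is idempotent and
the axiom permits unused assumptions, we need not even know where a given copy
of $N$ came from, so the machine needs no environments or labels.

\subsubsection{One Machine for Both Implications.}

In Section~\ref{sec:system} we recall the system and state the theorem. In
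Section~\ref{sec:proof} we define the machine and use it twice: for a
realisability interpretation that gives soundness, and for the construction
above, which gives completeness. From \cite{CD26a} we take only definitions.
The proof relies on basic properties of substitution, K\"onig's lemma, and the
induction and coinduction principles that come with the definition of types.

\subsubsection{Related Work.}

The proof in \cite{CD26a} is the only earlier proof of the theorem that we
know. A subsequent note by the same authors \cite{CD26b} develops intersection
types over more general semirings, and cites the first paper for this
characterisation. Before them, Tatsuta \cite{Tat08} showed that the productive
terms are not recursively enumerable, and Vial \cite{Via17,Via21} characterised
them by infinite derivations subject to an approximability condition.

The idea of reading types off a computation is not ours. The closest
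precedents are the completeness proofs of Kobayashi \cite{Kob09} and of
Kobayashi and Ong \cite{KO09} for simply typed recursion schemes. There, the
type of a term in head position collects the types with which its arguments
later reach head position, annotated in \cite{KO09} with the largest priority
seen in between. Salvati and Walukiewicz \cite{SW14} extract similar data from
the Krivine machine, and Tsukada and Kobayashi \cite{TK10} use infinite
intersection types for untyped schemes. For finite runs, the link between this
machine \cite{Kri07} and intersection typing was worked out by de Carvalho
\cite{dC18}, whose machine also goes under abstractions and into arguments. Our
contribution is to adapt this method to $\IT$ by taking distances as grades.

The soundness proof combines Krivine's realisability \cite{Kri09} with
step-indexing \cite{AM01}, as is done for other purposes in \cite{BM12}. Its
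treatment of polarities follows the classical argument for normalisation
\cite{Kri93}. For types with a \emph{later} modality, Nakano
\cite[\S\,8.3]{Nak17} and Severi \cite{Sev19} prove analogous results on
B\"ohm trees without $\bot$.

%============================================================================
\section{Tropical Intersection Types and Productivity}
\label{sec:system}

This section recalls the system $\IT$ (\S\,\ref{sec:typing}) and states the
characterisation to be proved (\S\,\ref{sec:statement}). We write $\Var$ for
the set of variables and $\Terms$ for the set of pure $\lambda$-terms, up to
renaming of bound variables. A \emph{substitution} is a map
$\theta:\Var\to\Terms$, and $M\theta$ denotes its simultaneous,
capture-avoiding action on $M$.

\subsection{The Typing System}
\label{sec:typing}

Grades range over $\Trop\eqdef\Nat\cup\{\infty\}$. The symbol $\le$ always
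denotes the numerical order. We extend $\le$, $\min$ and the addition of a
grade pointwise to maps.

\begin{definition}[$\Trop$-Multisets]
A \emph{$\Trop$-multiset} on a set $X$ is a map $\ms m:X\to\Trop$ that takes
each finite value finitely often. We write $x\in\ms m$, and call $x$ a
\emph{member} of $\ms m$, when $\ms m(x)<\infty$. A family $(x_i,a_i)_{i\in I}$
in $X\times\Trop$ is \emph{finitary} if each finite grade occurs at finitely
many indices. It then determines the $\Trop$-multiset
\[ [x_i:a_i]_{i\in I} \;\eqdef\; \bigl(x\mapsto\min\{a_i\mid x_i=x\}\bigr), \]
where $\min\varnothing=\infty$. The empty family gives the \emph{empty}
$\Trop$-multiset $[\,]$.
\end{definition}

\begin{definition}[Types]
\emph{Pre-types} are generated coinductively by
$\sigma,\tau\Coloneqq\alpha\mid\ms m\lto\tau$, where $\alpha$ ranges over atoms
and $\ms m$ over $\Trop$-multisets of pre-types. Regard $\ms m\lto\tau$ as a
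node with an edge of grade $0$ to $\tau$, and an edge of grade $\ms m(\sigma)$
to each $\sigma\in\ms m$. A \emph{type} is a pre-type in which every infinite
branch has infinitely many edges of positive grade. A \emph{multi-type} is a
$\Trop$-multiset of types.
\end{definition}

This spells out the mixed formation rules of \cite[\S\,3.1]{CD26a}, which allow
a coinductive step only at a positive grade. In particular, we may reason by
induction along edges of grade $0$, and every type has the form
$\ms m_1\lto\dots\lto\ms m_r\lto\alpha$. We call $\ms m_1,\dots,\ms m_r$ its
\emph{domains}. Infinite types are specified by guarded equations, such as
$\sigma=[\sigma:1]\lto\alpha$. We use this principle in the following form.

\begin{fact}[Guarded Equations]
\label{fact:equations}
Take a set of unknowns and, for each unknown $X$, an equation
$X=\ms e_1\lto\dots\lto\ms e_r\lto R$, where the $\ms e_j$ are
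$\Trop$-multisets of unknowns, and $R$ is an atom or an unknown (an atom if
$r=0$). Say that $X$ \emph{calls} $X'$ at grade $a\in\Nat$ if $\ms e_j(X')=a$
for some $j$, or if $R=X'$ and $a=0$. If every infinite chain of calls contains
infinitely many of positive grade, the system has a unique solution in types.
\end{fact}

\begin{proof}
Each right-hand side starts with a constructor, so corecursion gives a unique
solution in pre-types. If several members of some $\ms e_j$ receive the same
value, this value gets the least of their grades, which is the grade of one of
them. Hence every infinite branch of the solution follows an infinite chain of
calls and meets the same positive grades.
\qed
\end{proof}

\begin{definition}[Typing]
A \emph{context} $\Gamma$ maps variables to multi-types, all but finitely many
of which are empty. The notation $\Gamma,x:\ms m$ presupposes
$\Gamma(x)=[\,]$. Judgements are derived inductively by the rules
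\begin{gather*}
  \begin{prooftree}
    \infer0[ax]{\min(\Gamma,x:[\sigma:0])\vdash x:\sigma}
  \end{prooftree}
  \qquad
  \begin{prooftree}
    \hypo{\Gamma,x:\ms m\vdash P:\tau}
    \infer1[\lto_i]{\Gamma\vdash\lambda x.P:\ms m\lto\tau}
  \end{prooftree}
  \\[\topsep]
  \begin{prooftree}
    \hypo{\Gamma\vdash P:\ms m\lto\tau}
    \hypo{\Delta\vdash Q:\ms m}
    \infer2[\lto_e]{\min(\Gamma,\Delta)\vdash PQ:\tau}
  \end{prooftree}
  \quad
  \begin{prooftree}
    \hypo{[(\Gamma_i\vdash Q:\sigma_i):a_i]_{i\in I}}
    \infer1[!]{\min_{i\in I}(a_i+\Gamma_i)\vdash Q:[\sigma_i:a_i]_{i\in I}}
  \end{prooftree}
\end{gather*}
where the premises of \drule{!} form a finitary, possibly infinite, family.
\end{definition}

Note that \drule{ax} derives $\Gamma\vdash x:\sigma$ exactly when
$\Gamma(x)(\sigma)=0$.

\subsection{The Characterisation}
\label{sec:statement}

We now define the two properties that the theorem relates.

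\begin{definition}[Positive Typing]
\label{def:positive}
The sets of \emph{positive} and \emph{negative} types are the largest sets of
types such that:
\begin{itemize}
\item every domain of a positive type has only negative members;
\item every domain of a negative type is non-empty and has only positive
  members.
\end{itemize}
A \emph{positive typing} of $M$ is a derivable judgement
$\Gamma\vdash M:\sigma$ such that $\sigma$ is positive and every $\Gamma(x)$
has only negative members.
\end{definition}

These two sets are $\IT^+$ and $\IT^-$ in \cite[\S\,3.2]{CD26a}.

\begin{definition}[Hereditary Head Normalisation]
Let $\HN_0\eqdef\Terms$, and let $\HN_{n+1}$ consist of the terms whose head
reduction ends in a head normal form $\lambda x_1\dots x_k.yN_1\dots N_l$ with
$N_1,\dots,N_l\in\HN_n$. The set of \emph{hereditarily head normalising} terms
is $\HHN\eqdef\bigcap_n\HN_n$.
\end{definition}

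Thus $M\in\HN_n$ says that the first $n$ levels of the B\"ohm tree of $M$ are
free of $\bot$. Since head reduction is deterministic, this agrees with the
coinductive definition: $\HHN$ is the largest set of terms that head reduce to
a head normal form whose arguments are again in the set.

\begin{theorem}[Cerda and Dal Lago]
\label{thm:main}
A term $M\in\Terms$ belongs to $\HHN$ if and only if it has a positive typing
in $\IT$.
\end{theorem}

%============================================================================
\section{Characterising Productivity \emph{via} a Weighted Machine}
\label{sec:proof}

We first present the machine and relate it to head reduction
(\S\,\ref{sec:machine}). We then prove that positively typed terms are in
$\HHN$ (\S\,\ref{sec:soundness}), and finally the converse
(\S\,\ref{sec:completeness}).

\subsection{The Machine}
\label{sec:machine}

A \emph{stack} is a finite list $\pi=N_1\cdots N_l$ of terms, and $\nil$ is the
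empty stack. We fix a variable $z$, to be used as the argument of any
abstraction that finds the stack empty. It need not be fresh. Accordingly, put
\[ \tp(N\cdot\pi)\eqdef N,\qquad \pp(N\cdot\pi)\eqdef\pi,\qquad
   \tp\nil\eqdef z,\qquad \pp\nil\eqdef\nil. \]

\begin{definition}[Weighted Machine]
A \emph{state} $\st P\pi$ consists of a term $P$, its \emph{code}, and a stack
$\pi$. The transitions, indexed by their \emph{weight}, are:
\begin{align*}
  \st{PQ}{\pi} &\to_0 \st{P}{Q\cdot\pi}, \\
  \st{\lambda x.P}{\pi} &\to_0 \st{P[\tp\pi/x]}{\pp\pi}, \\
  \st{y}{N_1\cdots N_l} &\to_1 \st{N_i}{\nil}
    \qquad (y\in\Var,\ 1\le i\le l).
\end{align*}
The state $\st{P}{N_1\cdots N_l}$ \emph{represents} the term $PN_1\dots N_l$.
We write $\Pole_n$ for the set of states representing a term of $\HN_n$. A
state is \emph{productive} if it lies in every $\Pole_n$.
\end{definition}

Under a substitution, the second transition reads
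\begin{equation}
\label{eq:beta}
  \st{(\lambda x.P)\theta}{\pi}\to_0\st{P\theta'}{\pp\pi},
  \qquad\text{where }\theta'\eqdef\theta[x\mapsto\tp\pi].
\end{equation}

\begin{lemma}[Correctness of the Machine]
\label{lem:machine}
If $s\to_0t$, then $s\in\Pole_n$ iff $t\in\Pole_n$. Moreover, no infinite
sequence of transitions of weight $0$ starts in $\Pole_1$.
\end{lemma}

\begin{proof}
The first transition leaves the represented term unchanged. The second, on a
non-empty stack, performs one head reduction step on it. On an empty stack, it
replaces $\lambda x.P$ by $P[z/x]$. Substituting a variable for a variable
sends head steps to head steps, and sends a head normal form with arguments
$N_i$ to one with arguments $N_i[z/x]$. Hence $\lambda x.P$, $P$ and $P[z/x]$
have head reductions of the same length and, by induction on $n$, belong to
the same sets $\HN_n$. This proves the first claim.

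For the second, consider the pair formed by the length of the head reduction
of the represented term and the size of the code. It decreases
lexicographically in each of the three cases.
\qed
\end{proof}

\subsection{Proof of Soundness}
\label{sec:soundness}

We interpret a type by a set of stacks, and by the set of terms that behave
well against these stacks. The index $n$ counts levels of the B\"ohm tree. A
positive grade, however large, lowers it by just one.

\begin{definition}[Realisability]
We define sets of terms $\sem\sigma_n$ and $\sem{\ms m}_n$ and sets of stacks
$\stk\sigma_n$. Put $\sem\sigma_0\eqdef\sem{\ms m}_0\eqdef\Terms$ and, for
$n\ge1$,
\begin{align*}
  \stk\alpha_n &\eqdef \{\nil\}, \\
  \stk{\ms m\lto\tau}_n &\eqdef
    \{\pi\mid\tp\pi\in\sem{\ms m}_n\text{ and }\pp\pi\in\stk\tau_n\}, \\
  \sem\sigma_n &\eqdef
    \{P\mid\st P\pi\in\Pole_k\text{ for all }1\le k\le n
      \text{ and }\pi\in\stk\sigma_k\}, \\
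  \sem{\ms m}_n &\eqdef
    \textstyle\bigcap_{\ms m(\sigma)=0}\sem\sigma_n\;\cap\;
    \bigcap_{\sigma\in\ms m}\sem\sigma_{n-1},
\end{align*}
where an empty intersection is $\Terms$.
\end{definition}

The definition is by induction on $n$, and for fixed $n$ by induction along
edges of grade $0$. The sets $\sem\sigma_n$, and therefore the sets
$\sem{\ms m}_n$, decrease as $n$ grows. For $n\ge1$ and $a<\infty$ we have
\begin{equation}
\label{eq:mono}
  \ms m\le\ms m'\ \Rightarrow\ \sem{\ms m}_n\subseteq\sem{\ms m'}_n,
  \qquad
  \ms m\le a+\ms m'\ \Rightarrow\ \sem{\ms m}_n\subseteq\sem{\ms m'}_{n-1}.
\end{equation}
Indeed, in both cases the members of $\ms m'$ are members of $\ms m$, and in
the first case those of grade $0$ in $\ms m'$ have grade $0$ in $\ms m$.

\begin{lemma}[Adequacy]
\label{lem:adequacy}
If $\Gamma\vdash M:\sigma$ is derivable and $\theta(x)\in\sem{\Gamma(x)}_n$ for
all $x\in\Var$, then $M\theta\in\sem\sigma_n$.
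\end{lemma}

\begin{proof}
By induction on the derivation, for all $n$ and $\theta$. The hypothesis on
$\theta$ remains true when $n$ is lowered. It is therefore enough to show that
$\st{M\theta}{\pi}\in\Pole_n$ when $n\ge1$ and $\pi\in\stk\sigma_n$.
\begin{itemize}
\item If $M=x$, then $\Gamma(x)(\sigma)=0$, so $\theta(x)\in\sem\sigma_n$.

\item If $M=\lambda x.P$ and $\sigma=\ms m\lto\tau$, then
  $\tp\pi\in\sem{\ms m}_n$ and $\pp\pi\in\stk\tau_n$. The induction hypothesis
  applies to $\Gamma,x:\ms m\vdash P:\tau$ and the substitution $\theta'$ of
  \eqref{eq:beta}, and gives $\st{P\theta'}{\pp\pi}\in\Pole_n$. We conclude by
  Lemma~\ref{lem:machine}.

\item If $M=PQ$, there are subderivations of
  $\Gamma'\vdash P:\ms m\lto\sigma$ and $\Gamma_i\vdash Q:\sigma_i$, with
  $\ms m=[\sigma_i:a_i]_{i\in I}$, $\Gamma\le\Gamma'$ and
  $\Gamma\le a_i+\Gamma_i$. By \eqref{eq:mono} and the induction hypothesis,
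  $P\theta\in\sem{\ms m\lto\sigma}_n$. In the same way,
  $Q\theta\in\sem{\sigma_i}_n$ if $a_i=0$, and
  $Q\theta\in\sem{\sigma_i}_{n-1}$ if $a_i<\infty$. Thus
  $Q\theta\in\sem{\ms m}_n$, so $Q\theta\cdot\pi\in\stk{\ms m\lto\sigma}_n$ and
  $\st{P\theta}{Q\theta\cdot\pi}\in\Pole_n$. We conclude by
  Lemma~\ref{lem:machine}.
\qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, soundness]
We show by strong induction on $n$ that
\[ \text{(a) } \Var\subseteq\sem\sigma_n \text{ for negative }\sigma,
   \qquad
   \text{(b) } \sem\sigma_n\subseteq\HN_n \text{ for positive }\sigma. \]
Both are trivial for $n=0$. Let $n\ge1$, and let $\ms m_1,\dots,\ms m_r$ be the
domains of $\sigma$.

For (a), take $y\in\Var$, $1\le k\le n$ and $N_1\cdots N_l\in\stk\sigma_k$.
Then $l\le r$ and $N_i\in\sem{\ms m_i}_k$ for all $i\le l$. Each $\ms m_i$ has
a positive member $\tau_i$, so $N_i\in\sem{\tau_i}_{k-1}\subseteq\HN_{k-1}$ by
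the induction hypothesis. Hence $yN_1\dots N_l\in\HN_k$, as required.

For (b), the members of each $\ms m_i$ are negative, so
$z\in\sem{\ms m_i}_n$ by (a). Hence $\nil\in\stk\sigma_n$, and every
$P\in\sem\sigma_n$ satisfies $\st P\nil\in\Pole_n$, that is, $P\in\HN_n$.

Now let $\Gamma\vdash M:\sigma$ be a positive typing. By (a),
Lemma~\ref{lem:adequacy} applies to the identity substitution for every $n$.
By (b), $M\in\HN_n$ for every $n$.
\qed
\end{proof}

\subsection{Proof of Completeness}
\label{sec:completeness}

We attach to each productive state $s$ a type $\ty(s)$, describing how its code
behaves against its stack, and then check that the code has this type.

\subsubsection{The Construction on an Example.}

Write Curry's fixed-point combinator as $Y=\lambda z.DD$, with
$D\eqdef\lambda x.z(xx)$. After one transition from $\st Y\nil$, the machine
enters a cycle of four states:
\[ \underbrace{\st{DD}{\nil}}_{s_0}\to_0
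   \underbrace{\st{D}{D\cdot\nil}}_{s_1}\to_0
   \underbrace{\st{z(DD)}{\nil}}_{s_2}\to_0
   \underbrace{\st{z}{(DD)\cdot\nil}}_{s_3}\to_1 s_0. \]
The codes of $s_0$ and $s_2$ have no argument and do not evaluate to
abstractions, so they receive an atom $\alpha$. The argument in $s_3$ is
evaluated by $s_0$ after a transition of weight $1$, so
$\ty(s_3)=[\alpha:1]\lto\alpha$. In $s_1$ an abstraction consumes $D$. The only
state with code $D$ met afterwards is $s_1$ itself, at distance $1$ from $s_2$,
so $\ty(s_1)=[\ty(s_1):1]\lto\alpha$. Likewise $Y$ consumes $z$, and receives
$[\ty(s_3):0]\lto\alpha$. These are the types that \cite[\S\,3.3]{CD26a}
recovers from the limit of an infinite sequence of derivations.

\subsubsection{Paths from a Productive State.}

Let $\delta(s,t)\in\Trop$ be the least total weight of a path from $s$ to $t$,
or $\infty$ if there is none. Then $\delta(s,s)=0$ and
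$\delta(s,u)\le\delta(s,t)+\delta(t,u)$. We also write $P\Downarrow W$ when $W$
is the \emph{weak head normal form} of $P$, obtained by applying the step
$(\lambda x.B)NL_1\dots L_j\mapsto B[N/x]L_1\dots L_j$ for as long as possible.

\begin{lemma}[Paths]
\label{lem:paths}
Let $s=\st P\pi$ be productive.
\begin{enumerate}
\item\label{it:weight} Every state reachable from $s$ is productive, and every
  infinite path from $s$ has infinite weight.
\item\label{it:balls} For each $d\in\Nat$, only finitely many states $t$
  satisfy $\delta(s,t)\le d$.
\item\label{it:whnf} Either $P\Downarrow\lambda x.B$ and
  $s\to_0^*\st{\lambda x.B}{\pi}$, or $P\Downarrow yL_1\dots L_j$ and
  $s\to_0^*\st{y}{L_1\cdots L_j\cdot\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:weight}) Transitions of weight $1$ preserve productivity by the
definition of $\HHN$. By Lemma~\ref{lem:machine}, those of weight $0$ preserve
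it too, and cannot occur infinitely often in a row.

(\ref{it:balls}) The paths from $s$ of weight at most $d$ form a finitely
branching tree, which has no infinite branch by (\ref{it:weight}). By K\"onig's
lemma it is finite.

(\ref{it:whnf}) Run the machine from $s$ until the code is a variable, or is an
abstraction with nothing above $\pi$ on the stack. This happens by
Lemma~\ref{lem:machine}. Up to that point the states have the form
$\st{R}{L_1\cdots L_j\cdot\pi}$, and each transition either leaves
$RL_1\dots L_j$ unchanged or performs a weak head step on it. At the end this
term is a weak head normal form.
\qed
\end{proof}

\subsubsection{The Type of a State.}

Fix an atom $\alpha$, and take an unknown $\ty(s)$ for each productive state
$s$. The \emph{uses} of a term $N$ from $s$ are
\[ \uses_s(N)\eqdef[\ty(t):\delta(s,t)]_t, \]
where $t$ ranges over the states with code $N$ that are reachable from $s$. By
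Lemma~\ref{lem:paths}, these states are productive and the family is finitary.

\begin{definition}[Type of a State]
\label{def:ty}
Let $s=\st P\pi$ be productive, with $\pi=N_1\cdots N_l$. If
$P\Downarrow\lambda x.B$, the equation for $s$ is
\begin{equation}
\label{eq:ty-abs}
  \ty(s)=\uses_{s'}(\tp\pi)\lto\ty(s'),
  \qquad\text{where }s'\eqdef\st{B[\tp\pi/x]}{\pp\pi}.
\end{equation}
If $P\Downarrow yL_1\dots L_j$, it is
\begin{equation}
\label{eq:ty-var}
  \ty(s)=[\ty\st{N_1}{\nil}:1]\lto\dots\lto[\ty\st{N_l}{\nil}:1]\lto\alpha.
\end{equation}
\end{definition}

\begin{lemma}[Guardedness and Polarity]
\label{lem:types}
These equations have a unique solution in types. In it, $\ty(s)$ is positive if
the stack of $s$ is empty, and negative if the code of $s$ is a variable.
\end{lemma}

\begin{proof}
If $\ty(s)$ calls $\ty(t)$ at grade $a$, then there is a \emph{non-empty} path
of weight $a$ from $s$ to $t$. Indeed, in case \eqref{eq:ty-abs},
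Lemma~\ref{lem:paths}(\ref{it:whnf}) gives
$s\to_0^*\st{\lambda x.B}{\pi}\to_0s'$, and we continue along a path of least
weight from $s'$ to $t$. In case \eqref{eq:ty-var}, it gives
$s\to_0^*\st{y}{L_1\cdots L_j\cdot\pi}\to_1\st{N_i}{\nil}$. In particular, the
equations mention only productive states. An infinite chain of calls now yields
an infinite path, whose weight is the sum of the grades of the calls. This sum
is infinite by Lemma~\ref{lem:paths}(\ref{it:weight}), so
Fact~\ref{fact:equations} applies.

Let $A^+$ be the set of types of productive states with an empty stack, and
$A^-$ the set of types of productive states whose code is a variable. A type in
$A^+$ is either $\alpha$, or $\uses_{s'}(z)\lto\ty(s')$ with $\ty(s')\in A^+$.
Hence all its domains have the form $\uses_t(z)$, and their members are in
$A^-$. A type in $A^-$ is given by \eqref{eq:ty-var}, so each of its domains
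has exactly one member, which is in $A^+$. Thus $A^+$ and $A^-$ satisfy the two
conditions of Definition~\ref{def:positive}.
\qed
\end{proof}

From now on $\ty(s)$ and $\uses_s(N)$ denote the types and multi-types given by
this solution. The triangle inequality yields, for every $t$ reachable from $s$
and every term $N$,
\begin{equation}
\label{eq:triangle}
  \uses_s(N)\le\delta(s,t)+\uses_t(N).
\end{equation}

\subsubsection{Completeness by Induction on Terms.}

Equation \eqref{eq:ty-abs} already has the shape of the rule \drule{\lto_i}.
The next lemma provides the shape of \drule{\lto_e}.

\begin{lemma}[Application]
\label{lem:app}
If $s=\st{PQ}{\pi}$ is productive, then
$\ty\st{P}{Q\cdot\pi}=\ms m\lto\ty(s)$ for some $\ms m$ such that
$\uses_s(Q)\le\ms m$.
\end{lemma}

\begin{proof}
If $P\Downarrow\lambda x.B$, then
$\ty\st{P}{Q\cdot\pi}=\uses_{s'}(Q)\lto\ty(s')$ with $s'=\st{B[Q/x]}{\pi}$. The
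terms $PQ$ and $B[Q/x]$ have the same weak head normal form, so the equations
for $s$ and $s'$ have the same right-hand side, and $\ty(s')=\ty(s)$. Moreover
$\delta(s,s')=0$ by Lemma~\ref{lem:paths}(\ref{it:whnf}), so
$\uses_s(Q)\le\uses_{s'}(Q)$ by \eqref{eq:triangle}.

If $P\Downarrow yL_1\dots L_j$, then $PQ\Downarrow yL_1\dots L_jQ$. Both types
are given by \eqref{eq:ty-var}, and the equality holds with
$\ms m=[\ty\st{Q}{\nil}:1]$. The inequality holds because
$\delta(s,\st Q\nil)\le1$, again by Lemma~\ref{lem:paths}(\ref{it:whnf}).
\qed
\end{proof}

We now give the type $\ty(s)$ to every term of which the code of $s$ is an
instance. It is this generality that makes subject expansion unnecessary.

\begin{lemma}[Typing the Code]
\label{lem:code}
Let $s=\st{M\theta}{\pi}$ be productive, and let $\Gamma$ be a context such
that $\Gamma(x)\le\uses_s(\theta(x))$ for all $x\in\fv(M)$. Then
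$\Gamma\vdash M:\ty(s)$ is derivable.
\end{lemma}

\begin{proof}
By induction on $M$, for all $\theta$, $\pi$ and $\Gamma$. By
\eqref{eq:triangle}, the inequalities assumed of $\Gamma$ remain true if $s$ is
replaced by a state $s'$ such that $s\to_0s'$.
\begin{itemize}
\item If $M=x$, then $s$ itself has code $\theta(x)$. Hence
  $\Gamma(x)(\ty(s))\le\delta(s,s)=0$, and \drule{ax} applies.

\item If $M=\lambda x.P$, choose $x$ so that $\Gamma(x)=[\,]$. By
  \eqref{eq:beta} and \eqref{eq:ty-abs}, we have
  $s\to_0s'=\st{P\theta'}{\pp\pi}$ and $\ty(s)=\ms m\lto\ty(s')$, where
  $\ms m=\uses_{s'}(\theta'(x))$. The induction hypothesis gives
  $\Gamma,x:\ms m\vdash P:\ty(s')$, and \drule{\lto_i} applies.

\item If $M=PQ$, then $s\to_0\st{P\theta}{Q\theta\cdot\pi}$. The induction
  hypothesis and Lemma~\ref{lem:app} give $\Gamma\vdash P:\ms m\lto\ty(s)$,
  with $\uses_s(Q\theta)\le\ms m$. By this inequality, for each
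  $\sigma\in\ms m$ there is a state $t_\sigma$ with code $Q\theta$ such that
  \[ \ty(t_\sigma)=\sigma
     \qquad\text{and}\qquad
     \delta(s,t_\sigma)\le\ms m(\sigma). \]
  Put $\Gamma_\sigma(x)\eqdef\uses_{t_\sigma}(\theta(x))$ for $x\in\fv(Q)$, and
  $\Gamma_\sigma(x)\eqdef[\,]$ otherwise. The induction hypothesis for $Q$ at
  $t_\sigma$ gives $\Gamma_\sigma\vdash Q:\sigma$, and \eqref{eq:triangle}
  gives $\Gamma\le\ms m(\sigma)+\Gamma_\sigma$. Apply \drule{!} to these
  premises, with the grades $\ms m(\sigma)$. The family is finitary because
  $\ms m$ is a multi-type, and we obtain $\Delta\vdash Q:\ms m$ with
  \[ \Delta=\min_{\sigma\in\ms m}\,(\ms m(\sigma)+\Gamma_\sigma)\ge\Gamma. \]
  As $\min(\Gamma,\Delta)=\Gamma$, the rule \drule{\lto_e} derives
  $\Gamma\vdash PQ:\ty(s)$.
\qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, completeness]
If $M\in\HHN$, the state $s\eqdef\st M\nil$ is productive. Put
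$\Gamma(x)\eqdef\uses_s(x)$ for $x\in\fv(M)$, and $\Gamma(x)\eqdef[\,]$
otherwise. Lemma~\ref{lem:code}, applied to the identity substitution, gives
$\Gamma\vdash M:\ty(s)$. The stack of $s$ is empty, and the members of
$\Gamma(x)$ are types of states with code $x$. By Lemma~\ref{lem:types}, this
typing is positive.
\qed
\end{proof}

%============================================================================
\section{Conclusion}
\label{sec:conclusion}

We have proved both directions of Cerda and Dal Lago's characterisation, for
their system and for all terms, open or closed, without transforming or
comparing derivations. The infinite behaviour of a productive term is recorded
once, in the equations of Definition~\ref{def:ty}, and the derivation then
follows the syntax of the term. Since membership in $\HN_n$ is semi-decidable
uniformly in $n$, the $\Pi^0_2$ bound on positive typability from \cite{CD26a}
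also follows.

\subsubsection{Further Work.}

Our multi-types collect all later uses of a term, whatever their origin, and so
rely on idempotence and on unused assumptions being allowed. For this reason we
do not recover the intermediate result of \cite{CD26a} on the relevant system
graded by multisets of delays. A machine with environments would distinguish
the copies of an argument, and it would be interesting to see whether it gives
an equally direct construction for that system and for other semirings
considered in \cite{CD26b}.

%============================================================================
\end{document}
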